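\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\rs}{\bar\rho}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vU}{\boldsymbol{U}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\vq}{\boldsymbol{q}}
\newcommand{\vJ}{\boldsymbol{J}}
\newcommand{\vH}{\boldsymbol{H}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\ttau}{\boldsymbol{\tau}_1}
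\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hpsi}{\widehat\psi}
\newcommand{\hPsi}{\widehat\Psi}
\newcommand{\divx}{\operatorname{div}_x}
\newcommand{\curl}{\operatorname{curl}_x}
\newcommand{\dq}{\,\mathrm{d}\vq}

\title{\textbf{A short proof of the incompressible limit for finitely extensible nonlinear bead-spring chain models of dilute polymeric fluids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of S\"uli and Wr\'oblewska-Kami\'nska: as the Mach number tends to zero, finite-energy weak solutions of the compressible Navier--Stokes--Fokker--Planck system for FENE bead-spring chains, with complete slip at the boundary and ill-prepared data, converge to a weak solution of the incompressible system. The proof needs no spectral theory, no decomposition of the velocity and no compact embedding of weighted spaces. It works on every bounded Lipschitz domain in $\R^3$.
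\end{abstract}

\section{Introduction}

This paper concerns the low Mach number limit for a dilute solution of polymer chains in a viscous isentropic solvent. Each chain consists of beads joined by finitely extensible nonlinear elastic (FENE) springs, and the flow obeys the compressible Navier--Stokes equations coupled to a Fokker--Planck equation. Barrett and S\"uli constructed global weak solutions for the incompressible \cite{BS11} and compressible \cite{BS16} versions of the model. S\"uli and Wr\'oblewska-Kami\'nska \cite{SW} proved that, in a bounded $C^{2,\alpha}$ domain with complete slip, the former is the singular limit of the latter. Our aim is to prove their theorem by a much shorter argument.

The main difficulty is that acoustic waves make the velocity oscillate in time, so that the limit of the convective term is not evident. For Newtonian fluids this was overcome by Lions and Masmoudi \cite{LM98}; see \cite{DGLM,X} for the damping of the waves by boundary layers, and \cite{GWYY} for a different incompressible limit, at large bulk viscosity, for strong solutions of a FENE model. The proof in \cite{SW} follows Feireisl and Novotn\'y \cite[Chapter~5]{FN}. It splits the velocity and the momentum by the Helmholtz projection, expands the gradient parts in Neumann eigenfunctions, estimates the high modes in a fractional Hilbert scale, and studies differential equations for the low modes. There is also a local method, due to Lions and Masmoudi \cite{LM99}, which rests on mollification and an algebraic identity. We use it in the vorticity form familiar from the work of Gallagher and Saint-Raymond \cite{GSR} and its successors \cite{FGGN,F}. That method applies to compactly supported test fields. These are not dense among the test fields of the slip problem, and they do not detect the boundary condition for the stress.

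Our main observation is that this does not matter. Only the convective term is in doubt, and for a velocity $\vu$ tangent to the boundary
\[
\Big|\int_\Omega \vu\otimes\vu:\nabla_x\vw\Big|
=\Big|\int_\Omega \divx(\vu\otimes\vu)\cdot\vw\Big|
\le C\|\vu\|_{H^1(\Omega)}^2\|\vw\|_{L^3(\Omega)} .
\]
In the $L^3$ norm, compactly supported solenoidal fields \emph{are} dense among the test fields of the slip problem. The interior computation therefore suffices, and the whole spectral analysis can be omitted.

The polymeric part can also be shortened. The Fokker--Planck flux and the extra stress are linear in the configuration density and its gradient, so their weak convergence is enough. The density itself converges strongly by the ordinary Aubin--Lions lemma on interior balls and Vitali's theorem. This replaces the use in \cite{SW} of Dubinski\u{\i}'s theorem and a weighted compact embedding. Interior compactness followed by Vitali's theorem is a known device in the existence theory \cite{BMS}, and our estimates of the flux and the stress are those of \cite{BS16,SW}.

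The rest of this section describes the model and states the theorem. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:remarks} comments on its scope.

\subsection{The dimensionless Navier--Stokes--Fokker--Planck system}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $\vn$, and let $T>0$. The configuration domain is $D=D_1\times\dots\times D_K$, where $D_i=B(0,b_i^{1/2})\subset\R^3$. We write
\[
Q_t=\Omega\times(0,t),\qquad Q=Q_T,\qquad \cO=\Omega\times D,\qquad \nabla=(\nabla_x,\nabla_q).
\]
All integrals are taken with respect to Lebesgue measure. Of the spring potentials we require only that
\begin{equation}\label{pot}
U_i\in C^1([0,b_i/2)),\qquad U_i'\ge0,\qquad U_i(z)\to\infty\ \text{ as } z\to b_i/2,
\end{equation}
which follows from the hypotheses of \cite{SW}. From now on $U_i$ and $U_i'$ are evaluated at $\frac12|\vq_i|^2$. The Maxwellian is $M=Z^{-1}\exp(-\sum_iU_i)$, with $Z$ chosen so that $\int_DM\dq=1$.

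The unknowns are the solvent density $\rho\ge0$, the velocity $\vu$ and the configuration density $\psi\ge0$. We put $\hpsi=\psi/M$ and $\varrho=\int_D\psi\dq$. In the scaling of \cite{SW}, with Mach number $\ep$, the system is
\begin{equation}\label{NSFP}
\begin{aligned}
\partial_t\rho+\divx(\rho\vu)&=0&&\text{in }Q,\\
\partial_t(\rho\vu)+\divx(\rho\vu\otimes\vu)+\ep^{-2}\nabla_xp(\rho)
&=\divx\big(\tS(\vu)+\ttau(\psi)\big)-\bar\xi\,\nabla_x\varrho^2&&\text{in }Q,\\
\partial_t\psi+\operatorname{div}_{x,q}\vJ(\vu,\psi)&=0&&\text{in }Q\times D.
\end{aligned}
\end{equation}
Here $p(\rho)=c_p\rho^\gamma$ with $\gamma>3/2$. Denoting the symmetric gradient by $\tD\vu$, the stresses are
\begin{align*}
\tS(\vu)&=\mu^S\big(\tD\vu-\tfrac13(\divx\vu)\tI\big)+\mu^B(\divx\vu)\tI,\\
\ttau(\psi)&=(1-\beta)\Big(\sum_{i=1}^K\int_D\psi\,U_i'\,\vq_i\otimes\vq_i\dq-(K+1)\varrho\,\tI\Big).
\end{align*}
The flux $\vJ=(\vJ_x,\vJ_{q_1},\dots,\vJ_{q_K})$ is given by
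\[
\vJ_x=\vu\psi-\delta M\nabla_x\hpsi,\qquad
\vJ_{q_i}=(\nabla_x\vu)\vq_i\psi-\frac14\sum_{j=1}^KA_{ij}M\nabla_{q_j}\hpsi .
\]
The constants $c_p,\mu^S,\mu^B,\bar\xi,\delta,1-\beta$ are positive, and $(A_{ij})$ is symmetric and positive definite. The normal component of $\vJ$ vanishes on $\partial\cO$, and the complete slip condition reads
\[
\vu\cdot\vn=0,\qquad [(\tS(\vu)+\ttau(\psi))\vn]\times\vn=0\qquad\text{on }\partial\Omega .
\]

Fix a constant $\rs>0$ and set
\[
E(\rho)=\frac{p(\rho)-p(\rs)-p'(\rs)(\rho-\rs)}{\gamma-1},\qquad \cF(z)=z\log z-z+1 .
\]
Both functions are convex and nonnegative; our $\cF$ exceeds that of \cite{SW} by the constant $1$. The initial data $\rho_{0,\ep}\ge0$, $\vu_{0,\ep}$, $\psi_{0,\ep}\ge0$ are assumed to satisfy, uniformly in $\ep$,
\begin{equation}\label{data}
\ep^{-1}\|\rho_{0,\ep}-\rs\|_{L^\infty(\Omega)}+\|\vu_{0,\ep}\|_{L^2(\Omega)}
+\|\varrho_{0,\ep}\|_{L^\infty(\Omega)}+\int_\cO M\cF(\hpsi_{0,\ep})\le C .
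\end{equation}

The target system is
\begin{equation}\label{limit}
\begin{gathered}
\divx\vU=0,\qquad
\rs\,\partial_t\vU+\rs\divx(\vU\otimes\vU)+\nabla_x\Pi=\divx\big(\mu^S\tD\vU+\ttau(\Psi)\big),\\
\partial_t\Psi+\operatorname{div}_{x,q}\vJ(\vU,\Psi)=0,
\end{gathered}
\end{equation}
with the same boundary conditions.

\subsection{Main result}

Let $L^p_M$ and $H^1_M$ be the Lebesgue and Sobolev spaces with weight $M$, taken over $\cO$ unless indicated otherwise. We abbreviate $L^a(0,T;X)$ to $L^a_tX$; unweighted spaces are over $\Omega$ unless indicated otherwise. Let $L^p_\sigma$ consist of the divergence-free fields in $L^p(\Omega)^3$ with zero normal trace. The Helmholtz projection $\vH$ is the orthogonal projection of $L^2(\Omega)^3$ onto $L^2_\sigma$. As in \cite{SW}, we fix $s>1+\frac32(K+1)$, so that $H^s(\cO)\subset W^{1,\infty}(\cO)$, and we take the solenoidal test fields from
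\[
V=W^{1,\ell}(\Omega)^3\cap L^2_\sigma,\qquad \ell=\max\Big\{4,\frac{6\gamma}{2\gamma-3}\Big\}.
\]

\begin{definition}\label{def:comp}
A triple $(\rho_\ep,\vu_\ep,\psi_\ep)$ is a \emph{finite-energy weak solution} of \eqref{NSFP} if the following hold.
\begin{itemize}
\item[1)] We have $0\le\rho_\ep\in L^\infty_tL^\gamma$, $\vu_\ep\in L^2_tH^1$, $\vu_\ep\cdot\vn=0$ on $\partial\Omega$, $\psi_\ep\ge0$, $\hpsi_\ep^{1/2}\in L^2_tH^1_M$ and $\varrho_\ep\in L^2_tH^1$.
\item[2)] The first two equations in \eqref{NSFP} hold in $\mathcal D'(Q)$. Moreover, for each $\vw\in V$ and $\varphi\in H^s(\cO)$, and for a.e.\ $t$,
\begin{align}
\int_\Omega\big(\rho_\ep\vu_\ep(t)-\rho_{0,\ep}\vu_{0,\ep}\big)\cdot\vw
&=\int_{Q_t}\big(\rho_\ep\vu_\ep\otimes\vu_\ep-\tS(\vu_\ep)-\ttau(\psi_\ep)\big):\nabla_x\vw,\label{mom}\\
\int_\cO\big(\psi_\ep(t)-\psi_{0,\ep}\big)\varphi
&=\int_{Q_t\times D}\vJ(\vu_\ep,\psi_\ep)\cdot\nabla\varphi .\label{FP}
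\end{align}
\item[3)] For a.e.\ $t$, with a constant $c_0>0$ depending only on the coefficients of the model,
\begin{equation}\label{energy}
\mathcal E_\ep(t)+c_0\int_{Q_t}\Big(|\tD\vu_\ep|^2+|\nabla_x\varrho_\ep|^2+\int_DM\big|\nabla\hpsi_\ep^{1/2}\big|^2\dq\Big)\le\mathcal E_{0,\ep},
\end{equation}
where
\[
\mathcal E_\ep=\int_\Omega\Big(\tfrac12\rho_\ep|\vu_\ep|^2+\ep^{-2}E(\rho_\ep)+\bar\xi\varrho_\ep^2\Big)+(1-\beta)\int_\cO M\cF(\hpsi_\ep)
\]
and $\mathcal E_{0,\ep}$ is the same expression evaluated at the initial data.
\end{itemize}
\end{definition}

\begin{definition}\label{def:inc}
A pair $(\vU,\Psi)$ is a \emph{weak solution} of \eqref{limit} with data $(\vU_0,\Psi_0)$ if the following hold.
\begin{itemize}
\item[1)] We have $\vU\in L^\infty_tL^2_\sigma\cap L^2_tH^1$, $0\le\Psi\in L^\infty_tL^1(\cO)\cap H^1(0,T;H^s(\cO)')$, and
\[
\cF(\hPsi)\in L^\infty_tL^1_M,\qquad \hPsi^{1/2}\in L^2_tH^1_M,\qquad \ttau(\Psi)\in L^2_tL^{4/3}\cap L^{20/13}(Q).
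\]
\item[2)] For every $\vw\in L^2_tV$ with $\partial_t\vw\in L^1_tL^2$ and $\vw(T)=0$,
\begin{equation}\label{limmom}
\int_Q\rs\,\vU\cdot\partial_t\vw+\int_Q\big(\rs\,\vU\otimes\vU-\mu^S\tD\vU-\ttau(\Psi)\big):\nabla_x\vw=-\int_\Omega\rs\,\vU_0\cdot\vw(0).
\end{equation}
\item[3)] We have $\Psi(0)=\Psi_0$ and, for every $\varphi\in L^2_tH^s(\cO)$,
\begin{equation}\label{limFP}
\int_0^T\langle\partial_t\Psi,\varphi\rangle=\int_{Q\times D}\vJ(\vU,\Psi)\cdot\nabla\varphi .
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
Items 1) and 2) of Definition~\ref{def:comp} are consequences of \cite[Definition~1.1]{SW}, where the factor in front of the pressure is to be read as $\ep^{-2}$. Item 3) is the energy inequality of \cite[Section~2.1]{SW}. It is the source of all uniform bounds there, as it is here, and we make it part of the definition. Definition~\ref{def:inc} implies \cite[Definition~1.2]{SW}. The conditions on $\partial_t\vw$ and $\vw(T)$, which give \eqref{limmom} its meaning, are left implicit in that paper.
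\end{remark}

\begin{theorem}[Main theorem]\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\gamma>3/2$, and assume \eqref{pot}. Let $(\rho_\ep,\vu_\ep,\psi_\ep)$ be finite-energy weak solutions of \eqref{NSFP} whose data satisfy \eqref{data}. Then every sequence $\ep\to0$ has a subsequence along which
\begin{align*}
\rho_\ep&\to\rs&&\text{in }L^\infty_tL^\gamma,\\
\vu_\ep&\weak\vU&&\text{in }L^2_tH^1,\\
\hpsi_\ep&\to\hPsi&&\text{in }L^v_tL^1_M\text{ for all }v\in[1,\infty),\\
\varrho_\ep&\weak\varrho:=\textstyle\int_D\Psi\dq&&\text{weakly-}*\text{ in }L^\infty_tL^2\text{ and weakly in }L^2_tH^1,\\
(\vu_{0,\ep},\psi_{0,\ep})&\weak(\vU_0,\Psi_0)&&\text{in }L^2(\Omega)^3\times L^1(\cO).
\end{align*}
Here $\Psi_0\ge0$, $\cF(\hPsi_0)\in L^1_M$ and $\int_D\Psi_0\dq\in L^\infty(\Omega)$. The pair $(\vU,\Psi)$ is a weak solution of \eqref{limit} with data $(\vU_0,\Psi_0)$, and $\vU$ is weakly continuous from $[0,T]$ to $L^2_\sigma$ with $\vU(0)=\vH[\vU_0]$.
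\end{theorem}

\section{Proof of the main result}\label{sec:proof}

Apart from Sobolev embeddings and Korn's inequality
$\|\vu\|_{H^1}\le C(\|\tD\vu\|_{L^2}+\|\vu\|_{L^2})$, we quote two classical facts.
\begin{itemize}
\item[(A)] \emph{The Aubin--Lions lemma} \cite[Corollary~4]{Simon}. Let $X\subset\subset Y\subset Z$ be Banach spaces. A family that is bounded in $L^2_tX$, with time derivatives bounded in $L^2_tZ$, is relatively compact in $L^2_tY$.
\item[(B)] \emph{Density of solenoidal fields} \cite[Section~III.2]{Galdi}. On a bounded Lipschitz domain, the space $C^\infty_{c,\sigma}=\{\vw\in C_c^\infty(\Omega)^3:\divx\vw=0\}$ is dense in $L^p_\sigma$ for $1<p<\infty$.
\end{itemize}
Throughout, $\ep$ is small, ``bounded'' means bounded independently of $\ep$, and subsequences are not relabelled.

\subsection{Uniform estimates}

By \eqref{data}, the initial energy is bounded, and hence so is each term on the left of \eqref{energy}. In particular,
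\begin{equation}\label{bpsi}
\|\varrho_\ep\|_{L^\infty_tL^2}+\|\varrho_\ep\|_{L^2_tH^1}+\|\varrho_\ep\|_{L^{10/3}(Q)}
+\|\cF(\hpsi_\ep)\|_{L^\infty_tL^1_M}+\|\hpsi_\ep^{1/2}\|_{L^2_tH^1_M}\le C,
\end{equation}
the third bound following from the first two by interpolation.

Set $r_\ep=(\rho_\ep-\rs)/\ep$. Comparing the two sides near $\rs$ and at infinity, we see that
\[
E(\rho)\ge c\,d^2(1+d)^{\gamma-2},\qquad d=|\rho-\rs|,
\]
for some $c>0$. If $\gamma\ge2$, then $E$ controls both $d^2$ and $d^\gamma$. If $\gamma<2$, we use $1+d\le2d/\ep$ for $d\ge\ep$ and obtain $|r_\ep|^\gamma\le1+C\ep^{-2}E(\rho_\ep)$. In either case
\begin{equation}\label{brho}
\|r_\ep\|_{L^\infty_tL^{3/2}}\le C,\qquad \rho_\ep\to\rs\ \text{ in }L^\infty_tL^\gamma .
\end{equation}
Consequently, for a.e.\ $t$,
\[
\rs\|\vu_\ep\|_{L^2}^2\le\int_\Omega\rho_\ep|\vu_\ep|^2+\ep\|r_\ep\|_{L^{3/2}}\|\vu_\ep\|_{L^6}^2\le C+C\ep\|\vu_\ep\|_{H^1}^2 .
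\]
We insert this in Korn's inequality and absorb the last term, which gives
\begin{equation}\label{bu}
\|\vu_\ep\|_{L^2_tH^1}\le C,\qquad \|r_\ep\vu_\ep\|_{L^2_tL^1}\le C .
\end{equation}

To estimate the extra stress we remove the singular factors $U_i'$ by the usual integration by parts, which we justify at the available regularity.

\begin{lemma}\label{kramers}
If $\psi\ge0$ and $\hpsi^{1/2}\in H^1_M(D)$, then the integrals defining $\ttau(\psi)$ converge absolutely and
\begin{equation}\label{tau}
\ttau(\psi)=(1-\beta)\Big(\sum_{i=1}^K\int_DM\nabla_{q_i}\hpsi\otimes\vq_i\dq-\varrho\,\tI\Big).
\end{equation}
\end{lemma}

\begin{proof}
Both $\psi$ and $M\nabla_q\hpsi=2M\hpsi^{1/2}\nabla_q\hpsi^{1/2}$ are integrable. Let $\zeta\in C^1(\R)$ be nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Fix $i$ and put $\chi_n=\zeta(U_i-n)$ and $\omega_n=(\zeta-\zeta')(U_i-n)$. By \eqref{pot}, $\chi_n$ has compact support in $D_i$. Since $\nabla_{q_i}(\chi_nM)=-\omega_nMU_i'\vq_i$, integration by parts in $\vq_i$ yields
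\[
\int_D\omega_n\psi\,U_i'\,\vq_i\otimes\vq_i\dq=\int_D\chi_n\big(M\nabla_{q_i}\hpsi\otimes\vq_i+\psi\,\tI\big)\dq .
\]
The functions $\chi_n$ and $\omega_n$ are nonnegative, uniformly bounded, and tend to $1$ pointwise. Fatou's lemma, applied to the trace of this identity, shows that $\psi U_i'|\vq_i|^2$ is integrable. Now let $n\to\infty$ by dominated convergence and sum over $i$.
\end{proof}

By \eqref{energy}, the function $N_\ep=(\int_DM|\nabla\hpsi_\ep^{1/2}|^2\dq)^{1/2}$ is bounded in $L^2(Q)$. The Cauchy--Schwarz inequality gives $\int_DM|\nabla\hpsi_\ep|\dq\le2\varrho_\ep^{1/2}N_\ep$. Writing $\vJ_\ep=\vJ(\vu_\ep,\psi_\ep)$, we therefore have, a.e.\ in $Q$,
\[
|\ttau(\psi_\ep)|\le C\big(\varrho_\ep^{1/2}N_\ep+\varrho_\ep\big),\qquad
\int_D|\vJ_\ep|\dq\le C\big(\varrho_\ep^{1/2}N_\ep+(|\vu_\ep|+|\nabla_x\vu_\ep|)\varrho_\ep\big).
\]
As $\varrho_\ep^{1/2}$ is bounded in $L^\infty_tL^4\cap L^{20/3}(Q)$, H\"older's inequality shows that
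\begin{equation}\label{bflux}
\|\ttau(\psi_\ep)\|_{L^2_tL^{4/3}}+\|\ttau(\psi_\ep)\|_{L^{20/13}(Q)}
+\|M\nabla\hpsi_\ep\|_{L^2_tL^1(\cO)}+\|\vJ_\ep\|_{L^2_tL^1(\cO)}\le C .
\end{equation}

\subsection{Convergence of the unknowns and of the Fokker--Planck equation}

By \eqref{data} and the Dunford--Pettis theorem we may assume that the data converge as stated. The three properties of $\Psi_0$ follow because the corresponding bounds are convex and pass to weak limits.

By \eqref{bu} we may also assume that $\vu_\ep\weak\vU$ in $L^2_tH^1$; then $\vU\cdot\vn=0$ on $\partial\Omega$. The momentum satisfies
\begin{equation}\label{m}
\vm_\ep:=\rho_\ep\vu_\ep=\rs\,\vu_\ep+\ep r_\ep\vu_\ep\weak\rs\,\vU\quad\text{in }L^2_tL^1,
\end{equation}
so the continuity equation gives $\divx\vU=0$. Since $\sqrt{\rho_\ep}\to\sqrt{\rs}$ in $L^\infty_tL^2$ and $\sqrt{\rho_\ep}\,\vu_\ep$ is bounded in $L^\infty_tL^2$, we have $\vU\in L^\infty_tL^2_\sigma$.

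Next, let $B$ be a ball whose closure lies in $\cO$. On $\overline B$ the Maxwellian is positive and $C^1$. Thus, by \eqref{bpsi} and \eqref{bflux}, $\psi_\ep$ is bounded in $L^2_tW^{1,1}(B)$ and $\partial_t\psi_\ep=-\operatorname{div}_{x,q}\vJ_\ep$ is bounded in $L^2_tH^{-s}(B)$. By (A), $\psi_\ep$ is relatively compact in $L^2_tL^1(B)$. Covering $\cO$ by countably many such balls, we obtain a subsequence with $\psi_\ep\to\Psi\ge0$ a.e.\ in $Q\times D$. The entropy bound makes $\hpsi_\ep$ uniformly integrable with respect to the finite measure with density $M$. Vitali's theorem now gives $\psi_\ep\to\Psi$ in $L^1(Q\times D)$, and Fatou's lemma gives $\cF(\hPsi)\in L^\infty_tL^1_M$.

It follows that $\varrho_\ep\to\varrho$ in $L^1(Q)$, which identifies the weak limits of $\varrho_\ep$ provided by \eqref{bpsi}. The function $\int_D|\psi_\ep-\Psi|\dq\le\varrho_\ep+\varrho$ tends to zero in $L^1(Q)$ and is bounded in $L^\infty_tL^1\cap L^{10/3}(Q)$. By interpolation,
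\begin{equation}\label{strong}
\hpsi_\ep\to\hPsi\ \text{ in }L^v_tL^1_M\quad(1\le v<\infty),\qquad \int_D|\psi_\ep-\Psi|\dq\to0\ \text{ in }L^2(Q).
\end{equation}

Because $|\sqrt a-\sqrt b|^2\le|a-b|$, we have $\hpsi_\ep^{1/2}\to\hPsi^{1/2}$ strongly in $L^2_tL^2_M$, and hence, by \eqref{bpsi}, weakly in $L^2_tH^1_M$. Therefore
\begin{equation}\label{grad}
M\nabla\hpsi_\ep=2M\hpsi_\ep^{1/2}\,\nabla\hpsi_\ep^{1/2}\weak M\nabla\hPsi\quad\text{in }L^1(Q\times D).
\end{equation}
The remaining terms of $\vJ_\ep$ are products of $\psi_\ep$ with $\vu_\ep$ or $(\nabla_x\vu_\ep)\vq_i$. Multiply such a term by a bounded function and integrate first over $D$. By \eqref{strong}, the result is the product of a strongly and a weakly convergent sequence in $L^2(Q)$. Together with \eqref{grad}, \eqref{bflux} and Lemma~\ref{kramers}, applied to $\psi_\ep$ and to $\Psi$, this proves that
\begin{equation}\label{flux}
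\vJ_\ep\weak\vJ(\vU,\Psi)\ \text{ in }L^1(Q\times D),\qquad
\ttau(\psi_\ep)\weak\ttau(\Psi)\ \text{ in }L^2_tL^{4/3}\text{ and in }L^{20/13}(Q).
\end{equation}

We can now let $\ep\to0$ in \eqref{FP}:
\[
\int_\cO(\Psi(t)-\Psi_0)\varphi=\int_{Q_t\times D}\vJ(\vU,\Psi)\cdot\nabla\varphi\qquad\text{for }\varphi\in H^s(\cO)\text{ and a.e.\ }t.
\]
The flux $\vJ(\vU,\Psi)$ belongs to $L^2_tL^1(\cO)$ by \eqref{bflux}. Hence $\Psi\in H^1(0,T;H^s(\cO)')$, $\Psi(0)=\Psi_0$, and \eqref{limFP} holds. Items 1) and 3) of Definition~\ref{def:inc} and all the convergences in the theorem are established.

\subsection{Convergence of the convective term}

\begin{lemma}\label{conv}
Fix $t\in[0,T]$ and put $b(\vv;\vw)=\int_{Q_t}\vv\otimes\vv:\nabla_x\vw$. Then $b(\vu_\ep;\vw)\to b(\vU;\vw)$ for every $\vw\in V$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to compact support.} If $\vv\in L^2_tH^1$ and $\vv\cdot\vn=0$ on $\partial\Omega$, then $\vv\otimes\vv\in L^1_tW^{1,3/2}$, and Green's formula has no boundary term:
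\[
|b(\vv;\vw)|=\Big|\int_{Q_t}\divx(\vv\otimes\vv)\cdot\vw\Big|\le C\|\vv\|_{L^2_tH^1}^2\|\vw\|_{L^3}\qquad(\vw\in V).
\]
The linear functionals $b(\vu_\ep;\cdot)-b(\vU;\cdot)$ on $V\subset L^3_\sigma$ are thus uniformly bounded with respect to the $L^3$ norm. By (B), it suffices to consider $\vw\in C^\infty_{c,\sigma}$. Fix such a field, and let $G$ be its support.

\emph{Step 2: the mollified momentum.} This is the local argument of \cite{LM99,GSR}. The first two equations in \eqref{NSFP} can be written as
\begin{equation}\label{wave}
\ep\,\partial_tr_\ep+\divx\vm_\ep=0,\qquad
\ep\,\partial_t\vm_\ep+p'(\rs)\nabla_xr_\ep=\ep\divx\tL_\ep,
\end{equation}
where
\[
\tL_\ep=\tS(\vu_\ep)+\ttau(\psi_\ep)-\rho_\ep\vu_\ep\otimes\vu_\ep-\big(\bar\xi\varrho_\ep^2+(\gamma-1)\ep^{-2}E(\rho_\ep)\big)\tI .
\]
By the uniform estimates, $r_\ep$ and $\vm_\ep$ are bounded in $L^\infty_tL^1$, and $\tL_\ep$ is bounded in $L^2_tL^1$.

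Fix $0<h<\operatorname{dist}(G,\partial\Omega)$. Let $f^h$ denote the convolution in $x$ of $f$, extended by zero, with a standard mollifier supported in the ball of radius $h$. Then $r_\ep^h$ and $\vm_\ep^h$ are bounded in $L^\infty_tC^2$, and $\tL_\ep^h$ is bounded in $L^2_tC^2$, with bounds depending on $h$. These functions satisfy \eqref{wave} near $G$, and so $r_\ep^h$ and $\vm_\ep^h$ are absolutely continuous in time there. By the product rule and \eqref{wave},
\[
\vm_\ep^h\divx\vm_\ep^h=-\ep\,\partial_t(r_\ep^h\vm_\ep^h)+\ep\,r_\ep^h\divx\tL_\ep^h-\tfrac12p'(\rs)\nabla_x(r_\ep^h)^2 .
\]
We combine this with the identity
\begin{equation}\label{lamb}
\divx(\vv\otimes\vv)=\vv\divx\vv+\curl\vv\times\vv+\tfrac12\nabla_x|\vv|^2,
\end{equation}
multiply by $\vw$ and integrate over $Q_t$. The gradients drop out, leaving
\begin{equation}\label{key}
b(\vm_\ep^h;\vw)=-\int_{Q_t}(\curl\vm_\ep^h\times\vm_\ep^h)\cdot\vw+O_h(\ep).
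\end{equation}
By \eqref{m}, $\vm_\ep^h\weak\rs\,\vU^h$ in $L^2_tH^1$. Moreover, $\partial_t\curl\vm_\ep^h=\curl\divx\tL_\ep^h$ is bounded in $L^2_tC(G)$. The Arzel\`a--Ascoli theorem therefore shows that $\curl\vm_\ep^h\to\rs\curl\vU^h$ uniformly on $G\times[0,T]$. Passing to the limit in \eqref{key}, and using \eqref{lamb} for the field $\vU^h$, which is solenoidal near $G$, we obtain
\begin{equation}\label{fixedh}
b(\vm_\ep^h;\vw)\to-\rs^2\int_{Q_t}(\curl\vU^h\times\vU^h)\cdot\vw=b(\rs\,\vU^h;\vw).
\end{equation}

\emph{Step 3: removal of the mollifier.} Recall that $\|f^h-f\|_{L^2(G)}\le h\|\nabla_xf\|_{L^2(\Omega)}$. Hence, by \eqref{m} and \eqref{bu},
\[
\|\vm_\ep^h-\rs\,\vu_\ep\|_{L^2_tL^2(G)}\le Ch+C_h\ep,\qquad \|\vU^h-\vU\|_{L^2_tL^2(G)}\le Ch,
\]
with $C$ independent of $h$. The quadratic form $b(\,\cdot\,;\vw)$ is Lipschitz on bounded subsets of $L^2_tL^2(G)$. Thus \eqref{fixedh} implies
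$\limsup_{\ep\to0}|b(\vu_\ep;\vw)-b(\vU;\vw)|\le Ch$, and we let $h\to0$.
\end{proof}

\subsection{The limiting momentum equation}

Let $\vw\in V$. Since $\frac1\gamma+\frac13+\frac1\ell\le1$, it follows from \eqref{brho} and \eqref{bu} that
\[
\int_Q\big|(\rho_\ep-\rs)\,\vu_\ep\otimes\vu_\ep:\nabla_x\vw\big|
\le C\|\rho_\ep-\rs\|_{L^\infty_tL^\gamma}\|\vu_\ep\|_{L^2_tL^6}^2\|\nabla_x\vw\|_{L^\ell}\to0 .
\]
By Lemma~\ref{conv} and \eqref{flux}, the right-hand side of \eqref{mom} therefore converges for every $t$. By \eqref{m}, the left-hand side converges weakly in $L^2(0,T)$. The two limits agree almost everywhere, so that
\begin{equation}\label{final}
\rs\int_\Omega(\vU(t)-\vU_0)\cdot\vw=\int_{Q_t}\tT:\nabla_x\vw,\qquad
\tT:=\rs\,\vU\otimes\vU-\mu^S\tD\vU-\ttau(\Psi).
\end{equation}
Here $\tT\in L^2_tL^{4/3}$, because $\vU\in L^\infty_tL^2\cap L^2_tL^6$. As $\ell\ge4$, identity \eqref{final} says that $\vU\in H^1(0,T;V')$, with initial value $\vU_0$ in $V'$. By (B), $V$ is dense in $L^2_\sigma$. Since $\vU\in L^\infty_tL^2_\sigma$, we conclude that $\vU$ is weakly continuous in $L^2_\sigma$ and $\vU(0)=\vH[\vU_0]$.

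Integration by parts in time now gives \eqref{limmom} for all $\vw\in H^1(0,T;V)$ with $\vw(T)=0$. For a general test field in Definition~\ref{def:inc}, extend $\vw$ by zero for $t>T$ and use the averages $\vw_k(t)=k\int_t^{t+1/k}\vw$. They belong to $H^1(0,T;V)$, vanish at $T$, and converge to $\vw$ in $L^2_tV\cap W^{1,1}(0,T;L^2)$. Hence \eqref{limmom} holds for $\vw$, and Theorem~\ref{main} is proved. \qed

\section{Concluding remarks}\label{sec:remarks}

The proof never uses a boundary condition for the acoustic system \eqref{wave}. The convective term feels the boundary only through the impermeability condition in Step~1 of Lemma~\ref{conv}. This is why Lipschitz regularity of $\Omega$ suffices, in place of the $C^{2,\alpha}$ regularity assumed in \cite{SW}. Likewise, the behaviour of the potentials near $\partial D$ enters only through Lemma~\ref{kramers}, and no rate of decay of the Maxwellian is needed. These extensions concern the convergence of finite-energy solutions; we have not addressed their existence under the weaker hypotheses.

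The no-slip case, which was left for later work in \cite{SW}, needs no further argument. Require $\vu_\ep,\vU\in L^2_tH^1_0$, and replace $V$ by $V\cap W^{1,\ell}_0(\Omega)^3$ in Definitions~\ref{def:comp} and \ref{def:inc}. The new test space still contains $C^\infty_{c,\sigma}$, so Theorem~\ref{main} and its proof remain valid word for word. Strong convergence of the velocity is a separate question, which for Newtonian fluids is treated by the boundary-layer analysis of \cite{DGLM}.

\end{document}
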